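\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\theoremname}{Theorem}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\Gs}{G^\star_\Delta(s)}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
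\DeclareMathOperator{\len}{len}

\title[The optimal range of the universal polynomials]{Tropical refined invariants in genus 0: an exact formula and the optimal range of the universal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Mev} Mével showed that the coefficients of small codegree of the genus $0$ tropical refined invariant of a large $h$-transverse polygon are given by universal polynomials. This leaves open where the formula stops being true, and what replaces it afterwards.

In this paper we give a formula valid for every polygon, every codegree and every number of pairs of conjugate points. It is a sum over closed lattice paths, weighted according to their self-intersections. For every non-singular polygon we deduce the first codegree in which the universal polynomial is wrong, together with the error.
\end{abstract}

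\maketitle
\tableofcontents

Polygons are convex, have non-empty interior and, unless otherwise stated, have their vertices in $\Z^2$. Lengths and distances are measured with respect to this lattice, and $a\wedge b$ is the determinant of $a,b\in\R^2$.

\section{Introduction}

\subsection{What is the question?}

\subsubsection{Universal polynomials}

Göttsche's conjecture \cite{Got}, proved in \cite{Tze} and \cite{KST}, says that the number of curves with $\delta$ nodes in a sufficiently ample linear system on a surface is a universal polynomial in four intersection numbers. Any statement of this kind comes with a second problem, which is to decide how ample is ample enough.

\subsubsection{Tropical refined invariants}

Block and Göttsche \cite{BG} count tropical curves with Newton polygon $\Delta$ using multiplicities which are Laurent polynomials, and the result is an invariant by \cite{IM}. In genus $0$, Göttsche and Schroeter \cite{GS} added a parameter $s$, which corresponds to the number of pairs of conjugate points in real enumeration. We denote their invariant by $G_\Delta(s)$.

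Brugallé and Jaramillo Puentes \cite{BJP} proved that its coefficient of codegree $i$ is eventually polynomial for Hirzebruch surfaces and for the planes $\CP(1,1,n)$. For plane curves of degree $d$ they ask that $d\geq i+2$ and $3d\geq i+2s$, and they observe on quartics that the first bound is sharp. Mével \cite{Mev} showed that these polynomials are universal and found their generating series. His polygons are $h$-transverse, their edges are longer than $2(i+2)$, and their horizontal edges are long compared with both the height and $s$. Blomme and Mével \cite{BM} gave another proof for non-singular $h$-transverse polygons with two horizontal edges, which for $s=0$ only needs edges longer than $2i$. They also treated genus $1$, and they expected the genus $0$ formula to hold for all polygons.

\subsubsection{Closed paths}

All these works use floor diagrams. We use instead the closed paths obtained by permuting the primitive segments of $\partial\Delta$. A path close to $\partial\Delta$ is described by one partition at each corner, which explains Mével's series. The formula fails when two corners interact or when the path meets itself, and both effects can be computed.

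\subsection{Notations and results}

Let $\Delta$ be a polygon with $\chi$ edges, numbered counterclockwise by $j\in\Z/\chi\Z$. The edge $j$ has primitive direction $v_j$ and length $\ell_j$, and $h_j$ is the height of $\Delta$ above this edge. We denote by $g$ the number of interior lattice points, and we set
\[ y=\sum_j\ell_j,\qquad \ell=\min_j\ell_j,\qquad h=\min_jh_j,\qquad N=2\Area(\Delta), \]
\[ k_j=v_j\wedge v_{j+1},\qquad m_j=\min(k_{j-1},k_j),\qquad b_j=v_{j-1}\wedge v_{j+1}. \]
The $k_j$ are the indices of the vertices, and $\Delta$ is \emph{non-singular} if they all equal $1$. In that case $v_{j-1}+v_{j+1}=b_jv_j$, and $-b_j$ is the self-intersection of the $j$-th toric divisor. Our two bounds are
\[ \kappa=\min_j\big(\ell_jm_j+\min(m_j,b_j)\big)\qquad\text{and}\qquad \mu=h-\frac{h^2}{N}. \]

Throughout, $s$ is any integer with $0\leq 2s\leq y-1$, and $r=y-1-2s$. The invariant $G_\Delta(s)$ has degree $g$ in $q$, and $\co{G_\Delta(s)}_i$ is its coefficient of $q^{g-i}$. As in \cite{Mev}, let
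\[ A_0=\frac1{1-x^2},\quad A_1=\frac1{1-x},\quad A_2=\prod_{n\geq1}\frac1{1-x^n},\quad \sum_iQ_ix^i=A_0^sA_1^{y-2-2s}\prod_jA_2(x^{k_j}). \]
When $\Delta$ is non-singular, $Q_i$ is the universal polynomial $P_i(y,\chi,s)$. Our first result is the optimal form of the main theorem of \cite{Mev}.

\begin{named}{Theorem \ref{theo_nonsing}}
Let $\Delta$ be a non-singular polygon which is not a unimodular triangle. Then
\begin{equation}\label{eq_kappa}
\kappa=\begin{cases}\ell-1&\text{if $\Delta$ is a triangle},\\
\ell&\text{if some edge of length $\ell$ has parallel neighbours},\\
\ell+1&\text{otherwise.}\end{cases}
\end{equation}
For every $s$ one has
\[ \co{G_\Delta(s)}_i=P_i(y,\chi,s)\ \text{ for } i<\kappa,\qquad\text{and}\qquad \co{G_\Delta(s)}_\kappa<P_\kappa(y,\chi,s). \]
If $g\geq2$, the error is
\begin{equation}\label{eq_error}
P_\kappa(y,\chi,s)-\co{G_\Delta(s)}_\kappa=\begin{cases}\binom{r+3}2+s+2&\text{if $\Delta$ is a triangle},\\
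(y+2-2s)e_0+e_1+(\kappa+1)e_2&\text{otherwise.}\end{cases}
\end{equation}
Here $e_0$ is the number of pairs of parallel edges at distance $\kappa$, and $e_1$ (resp.\ $e_2$) is the number of edges of length $\kappa-1$ with $b_j=1$ (resp.\ $b_j\geq2$).
\end{named}

For $g\leq1$ one simply has $\kappa=g+1$ and $\co{G_\Delta(s)}_\kappa=g$. The next statement covers all polygons, and confirms the expectation of \cite{BM}.

\begin{named}{Theorem \ref{theo_sing}}
For every polygon $\Delta$, every $s$ and every $i<\min(\kappa,\mu)$ one has $\co{G_\Delta(s)}_i=Q_i$. In particular this holds for $i<(\ell-1)\min_jk_j$.
\end{named}

Both theorems come from a formula with no restriction on the codegree. A \emph{word} of $\Delta$ is a sequence $w=(w_1,\dots,w_y)$ in which each $v_j$ appears $\ell_j$ times. It is the sequence of steps of a closed path, and $\codeg(w)$ is $\Area(\Delta)$ minus the signed area of this path.

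\begin{named}{Theorem \ref{theo_exact}}
For every polygon $\Delta$ and every $s$ one has
\[ \sum_{i\geq0}\co{G_\Delta(s)}_i\,x^i=A_0^sA_1^{y-2-2s}\cdot\frac1y\sum_wc_s(w)\,x^{\codeg(w)}. \]
The integer $c_s(w)$ is given by a universal residue formula in terms of the self-intersections of the path (definition \ref{def_Phi}). It equals $1$ if the path is simple and counterclockwise, which is always the case when $\codeg(w)<\mu$.
\end{named}

The proof goes as follows. We split the refined count according to the cyclic order of the ends of the tropical curves, and we allow the steps to be real vectors. Each closed path then receives a weight. The key point is that this weight only changes when a vertex of the path crosses a side, and that it jumps by the product of the weights of two smaller paths (proposition \ref{prop_wall}). We solve this relation in proposition \ref{prop_weight}. What remains is to count words of small codegree.

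Several ingredients are borrowed. Curves with real directions were counted by Lanzat and Polyak \cite{LP}. Sums over cyclic orders occur in the vertex multiplicities of \cite{BS,KSU}, and the signed area is a form of Mikhalkin's quantum index \cite{Mik}. The invariance argument is of the kind used in \cite{GM,IM}. The residue formula was suggested by Whitney's formula for the rotation number \cite{Whi} and by Khovanov's calculus of dotted curves \cite{Kho}.

For singular polygons we do not obtain a closed expression for the first codegree where $Q_i$ is wrong. The natural guess that $\mu$ can be removed from theorem \ref{theo_sing} is false, see example \ref{ex_pentagon}.

Section \ref{sec_paths} proves theorem \ref{theo_exact}, and section \ref{sec_series} deduces the other two theorems. Two computations are postponed to section \ref{sec_lemmas}.

\subsection{Some computations}

\begin{ex}
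Let $\Delta_d$ be the triangle of plane curves of degree $d$. For $d=4$ one has $s=(11-r)/2$, so the error in codegree $3$ is $(r^2+4r+21)/2$. This agrees with the values
\[ P_3=\tfrac16(r^3+6r^2+71r+144),\qquad \co{G_{\Delta_4}(s)}_3=\tfrac16(r^3+3r^2+59r+81) \]
computed in \cite[section 1.3]{BJP}. For $d=5$ we get $\co{G_{\Delta_5}(0)}_4=4341-138=4203$.
\end{ex}

\begin{ex}
The $2\times3$ rectangle and the trapezoid with vertices $(0,0)$, $(5,0)$, $(1,2)$, $(0,2)$ both have $y=10$, $\chi=4$ and $\kappa=2$, and $P_2(10,4,0)=82$. The triple $(e_0,e_1,e_2)$ is $(1,0,0)$ for the first and $(1,0,1)$ for the second. Their coefficients of codegree $2$ for $s=0$ are therefore $70$ and $67$.
\end{ex}

\section{Closed paths}\label{sec_paths}

\subsection{Tropical curves and closed paths}

Let $a=(a_1,\dots,a_y)$, with $y\geq2$, be a family of vectors of $\R^2$ with sum zero, and let $r+2s=y-1$. A \emph{type} is a tree with $y$ numbered ends and $r+s$ numbered marked vertices, such that
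\begin{itemize}
\item the first $r$ marked vertices are bivalent, and all other vertices are trivalent,
\item each component of the complement of the marked vertices contains exactly one end.
\end{itemize}
It has $r+s-1$ unmarked vertices and $2(r+s-1)$ bounded edges. We orient each edge $e$ towards the end of its component, and we let $a_e$ be the sum of the $a_n$ over all the ends of the tree lying ahead of $e$. Two edges $e,e'$ enter each unmarked vertex. The type is \emph{regular} if $a_e\wedge a_{e'}\neq0$ for all these pairs.

Given a regular type and $p\in(\R^2)^{r+s}$, put the marked vertices at the points of $p$. Then put successively each unmarked vertex at the intersection of the lines carrying its two incoming edges, the edge $e$ having direction $a_e$. A bounded edge $e$ becomes a vector $l_e(p)a_e$. The $l_e$ are independent linear forms, because together with $p_1$ they determine $p$. The type is \emph{realized} if all the $l_e(p)$ are positive, and $p$ is \emph{generic} if no $l_e(p)$ vanishes for any regular type.

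For a trivalent vertex $V$, let $m_V=|a_e\wedge a_{e'}|$, where $e,e'$ are two edges adjacent to $V$. We set
\[ Z(a,p)=\sum_{\text{realized types}}\ \prod_{V\text{ unmarked}}(q^{m_V/2}-q^{-m_V/2})\prod_{\substack{V\text{ marked}\\ \text{trivalent}}}(q^{m_V/2}+q^{-m_V/2}). \]
Suppose that $a$ consists of $\ell_j$ copies of each $v_j$. Up to a quarter turn, the realized types are the refined descendant curves of \cite{GS} with Newton polygon $\Delta$ through $p$, and the definition of the invariant \cite[definition 3.26]{GS} reads
\[ G_\Delta(s)=\frac{Z(a,p)}{(q^{1/2}-q^{-1/2})^{y-2-s}(q^{1/2}+q^{-1/2})^s\prod_j\ell_j!}. \]
It is a symmetric Laurent polynomial of degree $g$, see \cite{GS,BJP}. For $h$-transverse polygons it equals the count of floor diagrams used in \cite{Mev}, by \cite[theorem 2.13]{BJP}. With $x=q^{-1}$, Pick's formula gives
\begin{equation}\label{eq_star}
\sum_i\co{G_\Delta(s)}_i\,x^i=A_0^sA_1^{y-2-2s}\,\Gs,\qquad\text{where}\quad \Gs=\frac{q^{-\Area(\Delta)}Z(a,p)}{\prod_j\ell_j!}.
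\end{equation}

A \emph{closed path} $\omega$ is a cyclic sequence of vertices $M_0,\dots,M_{y-1}\in\R^2$, up to translation. Its steps are the vectors $a_n=M_n-M_{n-1}$, its sides are the corresponding segments, and $\Area(\omega)=\frac12\sum M_{n-1}\wedge M_n$. It is \emph{simple} if it is a Jordan curve. It is \emph{generic} if its vertices are distinct, no three of them are collinear, and no three sides have a common point.

A \emph{planar type} for $\omega$ is a type together with a cyclic order at each vertex, inducing the cyclic order $(1,\dots,y)$ on the ends. Each edge is then dual to a chord $M_iM_j$, and each trivalent vertex to a triangle $M_iM_jM_k$. At an unmarked vertex $V$, let $(e,e',\text{outgoing edge})$ be the cyclic order. The number $\delta_V=a_e\wedge a_{e'}$ is twice the signed area of the dual triangle, and the \emph{sign} of the planar type is $\prod_V\sgn\delta_V$.

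\begin{defi}
Let $\omega$ have distinct vertices, no three of them collinear, and let $p$ be generic. We denote by $c_s(\omega)$ the sum of the signs of the realized planar types, and we set
\[ f(\omega)=\sum_{r+2s=y-1}c_s(\omega)\frac{t_1^rt_2^s}{r!\,s!}. \]
\end{defi}

For instance $f=t_1$ if $y=2$.

\begin{prop}\label{prop_wall}
\begin{enumerate}
\item The number $c_s(\omega)$ does not depend on $p$, and it is locally constant in $\omega$.
\item If $\omega$ is convex and counterclockwise then $c_s(\omega)=1$.
\item Let $\omega$ cross a wall on which the vertices are distinct and exactly one triple is collinear. If no vertex lies inside a side, then $f$ does not change. If $M_j$ lies inside $[M_i,M_{i+1}]$, let $\omega'=(M_{i+1},\dots,M_j)$ and $\omega''=(M_j,\dots,M_i)$. Then
\begin{equation}\label{eq_wall}
f(\omega_+)-f(\omega_-)=f(\omega')f(\omega''),
\end{equation}
where $M_j$ is on the left of this side in $\omega_+$ and on its right in $\omega_-$.
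\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $p$ cross a hyperplane at a general point. A planar type $T$ whose status changes has exactly one length $l=l_e$ vanishing there, the others being positive. We contract $e$ and resolve the new vertex in the other planar way. This gives a planar type $T'$ with a new length $l'$. Let $\delta$ and $\delta'$ be the products of the $\delta_V$ over the unmarked endpoints of the contracted edge in $T$ and $T'$. We claim that $\delta l+\delta'l'=0$.

Assume that $e$ starts at an unmarked vertex. The contracted vertex has three incoming edges. Their lines $d_n\wedge X=\nu_n$, for $n=1,2,3$ in cyclic order, are the same in $T$ and $T'$. One of the types first merges the edges $1,2$, the other one the edges $2,3$. The two lengths satisfy
\[ -l\,(d_1\wedge d_2)\big((d_1+d_2)\wedge d_3\big)=\sum_{\text{cyclic}}(d_1\wedge d_2)\nu_3=l'\,(d_2\wedge d_3)\big(d_1\wedge(d_2+d_3)\big), \]
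which is the claim. Assume now that $e$ starts at a marked vertex placed at $p_n$. The contracted vertex has one incoming edge, on a line $d\wedge X=\nu$. The two types attach it to the outgoing edge on its left and on its right. In both of them the length times $d\wedge a_e$ equals $\nu-d\wedge p_n$. Since $\delta_V$ is $d\wedge a_e$ in one type and $a_e\wedge d$ in the other, the claim follows.

On the hyperplane the other lengths of $T$ and $T'$ agree, and so do the other signs. The contribution of the pair is thus a fixed multiple of
\[ \sgn(\delta)\mathbf 1_{l>0}+\sgn(\delta')\mathbf 1_{l'>0}=\tfrac12(\sgn\delta+\sgn\delta'), \]
which does not jump. Local constancy in $\omega$ follows from the continuity of the $l_e$.

(2) All signs are positive. A planar type exists: start from one marked vertex, and join each further marked vertex to a new unmarked vertex placed on an end. This type is realized on a non-empty open set, so $c_s(\omega)\geq1$ by (1).

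A realized planar type is dual to a triangulation of the region bounded by $\omega$. Let $X_V$ be the position of the vertex $V$. There is a continuous function $\varphi$ which is affine with linear part $M\mapsto M\wedge X_V$ on the triangle dual to $V$. As the lengths are positive, it is convex and bends along every diagonal. Hence $\varphi(M_i)-M_i\wedge p_n$ is minimal exactly on the set $F_n$ of the two or three vertices of the chord or triangle dual to the $n$-th marked vertex.

Let $\varphi'$ and $F'_n$ come from a second realized planar type, and let $I$ be the set of vertices where $\varphi'-\varphi$ is minimal. If $F_n$ meets $I$ then $F'_n=F_n\cap I$, so $F_n\subset I$ by cardinality. Consider the edges of the first tree dual to a chord with exactly one endpoint in $I$. They avoid the marked vertices, and each unmarked vertex meets $0$ or $2$ of them. If $I$ were a proper subset, they would join two ends, which is forbidden. So $\varphi'-\varphi$ is constant and the two planar types coincide.

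(3) Fix a sufficiently general $p$. Only the planar types with an unmarked vertex $V$ dual to the degenerating triangle matter. Let $d_1,d_2$ be the vectors of the edges entering $V$, let $X_1,X_2$ be their origins and $l_1,l_2$ their lengths. With $\delta=d_1\wedge d_2$ one has
\[ \delta l_1=(X_2-X_1)\wedge d_2,\qquad \delta l_2=(X_2-X_1)\wedge d_1. \]
The points $X_1$ and $X_2$ depend on disjoint sets of marked points, so the right-hand sides do not vanish on the wall. If $d_1$ and $d_2$ have opposite directions on the wall, then $l_1l_2<0$ and the type is not realized near it. Otherwise $l_1$ and $l_2$ are both positive on exactly one side of the wall, and there $V$ tends to infinity in the direction $d_1$.

Suppose that the edge leaving $V$ is bounded. Its line has equation $(d_1+d_2)\wedge X=d_1\wedge X_1+d_2\wedge X_2$, and so it has a limit. The next vertex therefore stays bounded. The length of this edge is then negative, and the type is not realized.

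There remains the case where this edge is an end, which means that a vertex $M_j$ lies inside a side $[M_i,M_{i+1}]$. The two branches entering $V$ are then arbitrary planar types for $\omega'$ and $\omega''$, sharing out the marked points. The factor $\sgn(\delta)\mathbf 1_{l_1>0}$ takes on $(\omega_+,\omega_-)$ the values $(1,0)$ or $(0,-1)$. In both cases it jumps by $1$, and summing over the branches gives \eqref{eq_wall}.
\end{proof}

\subsection{The weight of a closed path}

A \emph{dotted curve} is an oriented piecewise smooth closed plane curve $\gamma$ with finitely many points called dots, and with a base point. We ask that its multiple points be finitely many transverse double points, and that double points, dots and base point be distinct. We parametrize $\gamma$ by $[0,1]$ from the base point. A generic closed path with $y\geq3$ is a dotted curve, with one dot at each vertex and an arbitrary base point.

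A \emph{loop} is an interval $J=[\alpha,\beta]\subset(0,1)$ with $\alpha<\beta$ and $\gamma(\alpha)=\gamma(\beta)$. Its sign is $\eps_J=\sgn(\gamma'(\beta)\wedge\gamma'(\alpha))$. Two loops are \emph{compatible} if they are nested or disjoint.

Let $S$ be a set of pairwise compatible loops and let $J\in S\cup\{[0,1]\}$. The \emph{children} of $J$ are the maximal elements of $S$ strictly contained in $J$. Erasing them from $\gamma|_J$ leaves a closed curve $\gamma_J$, based at the image of the ends of $J$. Let $n_J$ be its number of dots. Let $\iota_J\in\frac12+\Z$ be its \emph{index}, that is, the mean of its winding numbers around the two regions adjacent to its base point.

We work with Laurent series in $u$ over $\Q[t_1,t_2]$. We denote by $[\psi]$ the polar part of $\psi$ and by $\Res\psi$ its coefficient of $u^{-1}$, and we set
\[ E=\exp(t_1u+t_2u^2)=\sum_nE_nu^n,\qquad z=E^{1/2}-E^{-1/2}. \]

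\begin{defi}\label{def_Phi}
Given $S$, define recursively
\[ \psi_J=z\,E^{\iota_J}u^{-n_J}\prod_{J'\text{ child of }J}\eps_{J'}[\psi_{J'}]. \]
We set $\Psi(\gamma)=\sum_S\psi_{[0,1]}$, where $S$ runs over all sets of pairwise compatible loops, and $\Phi(\gamma)=\Res\Psi(\gamma)$.
\end{defi}

For a simple counterclockwise curve with $y\geq2$ dots one gets
\begin{equation}\label{eq_simple}
\Phi=\Res\,(E-1)u^{-y}=E_{y-1}=\sum_{r+2s=y-1}\frac{t_1^rt_2^s}{r!\,s!}.
\end{equation}
For a clockwise one, $E-1$ is replaced by $1-E^{-1}$. The next lemma is proved in section \ref{sec_lemmas}.

\begin{lemma}\label{lem_moves}
\begin{enumerate}
\item $\Phi(\gamma)$ does not depend on the base point.
\item It does not change when one removes a small curl carrying at most one dot, removes a small bigon without dots, or passes a strand over a double point away from the dots.
\item Let a dot slide along $\gamma$ through a double point, from the right of the other strand to its left. Then $\Phi$ increases by $\Phi(\gamma_1)\Phi(\gamma_2)$, where $\gamma_1$ and $\gamma_2$ are the two curves obtained by smoothing the double point, each with a copy of the sliding dot.
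\end{enumerate}
\end{lemma}

\begin{prop}\label{prop_weight}
For every generic closed path with $y\geq3$ one has $f(\omega)=\Phi(\omega)$. In particular $c_s(\omega)=1$ if $\omega$ is simple and counterclockwise.
\end{prop}

\begin{proof}
For $y=3$ both sides are $t_2\pm t_1^2/2$, according to the orientation. Note also that a simple curve with two dots has $\Phi=t_1$, which is the value of $f$ for $y=2$. Let $y\geq4$ and argue by induction. The equality holds for convex counterclockwise paths by \eqref{eq_simple}, so it suffices to show that $f-\Phi$ is constant along a general deformation. Neither term changes at a triple point, nor at a collinear triple with no vertex inside a side.

Suppose that $M_j$ crosses $[M_i,M_{i+1}]$. In one of the paths $\omega_\pm$, a side adjacent to $M_j$ crosses $[M_i,M_{i+1}]$ near $M_j$. Slide the dot $M_j$ through this double point. The result is isotopic to the other path $\omega_\mp$, except in two cases. If the neighbours of $M_j$ are on the same side of the line $(M_iM_{i+1})$, there is an additional bigon without dots. If one of them is $M_i$ or $M_{i+1}$, there is an additional thin curl with one dot, which triple point moves make small. Moreover, the two smoothed curves are $\omega'$ and $\omega''$, up to a small curl with one dot. By lemma \ref{lem_moves} and the induction hypothesis, $\Phi$ has the jump \eqref{eq_wall}.
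\end{proof}

\subsection{Codegrees}

Moving a step $a$ forward past consecutive steps of sum $b$ decreases the area by $a\wedge b$. Two cyclically consecutive steps $a,b$ form a \emph{right turn} if $a\wedge b<0$. Exchanging them lowers the codegree by $|a\wedge b|$.

Ordering the steps of a closed path by their direction gives the boundary of a convex set, its \emph{convexification}. The following fact is classical.

\begin{lemma}\label{lem_convex}
The area of a closed path is at most that of its convexification $K$. If $K$ is not a segment, equality holds only for the counterclockwise boundary of $K$.
\end{lemma}

\begin{proof}
We may assume that $K$ is not a segment. Take an order of the steps with maximal area. Moving one step cannot increase the area, so the whole path lies weakly on the left of each of its sides. It thus runs $n\geq1$ times counterclockwise around its convex hull, which is a translate of $K/n$. Its area is $\Area(K)/n$, and so $n=1$.
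\end{proof}

For compact convex sets, let $K\cdot L=\Area(K+L)-\Area(K)-\Area(L)$ be the mixed area, so that $\Delta^2=N$. It is bilinear and monotone, and it satisfies Minkowski's inequality $(K\cdot L)^2\geq K^2L^2$.

\begin{lemma}\label{lem_mu}
The path of a word of codegree less than $\mu$ is simple and counterclockwise.
\end{lemma}

\begin{proof}
Suppose that the path of $w$ is not simple. Its steps are primitive, so either two vertices coincide, or two non-consecutive sides cross transversally at interior points. Cutting there gives two closed paths $\omega'$ and $\omega''$, each containing a whole step. Their convexifications $\Delta'$ and $\Delta''$, which may have non-integer vertices, satisfy $\Delta'+\Delta''=\Delta$. Assume that $\Delta'^2\leq\Delta''^2$ and let $B=\Delta'\cdot\Delta$. Then $h\leq B\leq N/2$, because $\Delta'$ contains a segment $v_j$. Lemma \ref{lem_convex} and Minkowski's inequality give
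\begin{equation}\label{eq_mixed}
\codeg(w)\geq\Delta'\cdot\Delta''=B-\Delta'^2\geq B-B^2/N\geq\mu.
\end{equation}
Finally $\mu\leq N/4$, so a path of codegree less than $\mu$ has positive area.
\end{proof}

\subsection{The formula in all codegrees}

The path $(M_0,\dots,M_{y-1})$ of a word $w$ is usually not generic. Fix a vector $\theta$ of irrational slope and consider the path with vertices $M_n+n\eps\theta$, for $0\leq n<y$ and $\eps>0$ small. Vertices which coincided now differ by a non-zero multiple of $\theta$, and $\theta$ is parallel to no side. Hence no vertex lies on a side of which it is not an endpoint. By proposition \ref{prop_wall}, $c_s$ takes a single value on the generic paths close to this one, independent of $\eps$. We denote it by $c_s(w)$. By proposition \ref{prop_weight}, it is the coefficient of $t_1^rt_2^s/(r!s!)$ in $\Phi$.

\begin{theo}\label{theo_exact}
For every polygon $\Delta$ and every $s$ one has
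\[ \Gs=\frac1y\sum_wc_s(w)\,x^{\codeg(w)}. \]
If the path of $w$ is simple and counterclockwise then $c_s(w)=1$. Hence in degrees less than $\mu$, the polynomial $\Gs$ coincides with $\Pi_\Delta=\frac1y\sum_wx^{\codeg(w)}$.
\end{theo}

\begin{proof}
Number the steps $a_1,\dots,a_y$ of $\partial\Delta$. Let $\tilde a$ be a much smaller general perturbation, with sum zero, of the family
\[ (a_1+\eps\theta,\ \dots,\ a_{y-1}+\eps\theta,\ a_y-(y-1)\eps\theta). \]
Each cyclic order $\omega$ of the numbered steps gives a generic closed path $\tilde\omega$. Expanding the products in $Z$ amounts to choosing a cyclic order at each trivalent vertex. The signed areas of the dual triangles add up to the area of the path. Therefore, for $\tilde p$ generic,
\[ Z(\tilde a,\tilde p)=\sum_\omega c_s(\tilde\omega)\,q^{\Area(\tilde\omega)}. \]
Fix a real $q>0$ and a configuration $p$ which is generic for $a$, and let $(\tilde a,\tilde p)$ tend to $(a,p)$. A type which is regular for $a$ is eventually realized for $(\tilde a,\tilde p)$ if and only if it is realized for $(a,p)$. The multiplicity of any other type tends to $0$. We obtain
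\begin{equation}\label{eq_labelled}
\Big(\prod_j\ell_j!\Big)\,\Gs=\sum_\omega c_s(\tilde\omega)\,x^{\codeg(\omega)}.
\end{equation}
Reading $\omega$ with $a_y$ in last position gives a word $w$ with $c_s(w)=c_s(\tilde\omega)$. We sum over the $y$ choices of the step which plays the role of $a_y$. Each word then appears $\prod_j\ell_j!$ times, which proves the formula. The other assertions follow from proposition \ref{prop_weight} and lemma \ref{lem_mu}.
\end{proof}

\begin{ex}
The triangle with vertices $(0,0)$, $(2,0)$, $(0,1)$ has three closed paths: its boundary, a figure eight, and the reversed boundary. Their weights are $1$, $1-r$ and $-(-1)^{r+s}$. Thus $\Gs$ is $(1-x)^2$ for $s=0$ and $1-x^2$ for $s=1$, and $G_\Delta(s)=1$ in both cases.
\end{ex}

\section{The range of the universal series}\label{sec_series}

\subsection{The case of an arbitrary polygon}

We extend words periodically. A \emph{lift} of $w$ is a sequence $\tau:\Z\to\Z$ such that $w_n=v_{\tau(n)}$ and $\tau(n+y)=\tau(n)+\chi$. It takes each value $j$ exactly $\ell_j$ times, and its codegree is that of $w$.

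A lift is \emph{natural} if for all $n$ the angle from $v_{\tau(n)}$ to $v_{\tau(n+1)}$, measured through the intermediate $v_j$, lies in $(-\pi,\pi]$. A word has at most one natural lift, up to adding a multiple of $\chi$. Hence a natural lift, considered up to a shift of $n$, accounts for exactly $y$ words. It contributes one monomial to $\Pi_\Delta$.

A lift is \emph{tame} if $\tau(n)\leq\tau(n')+1$ whenever $n<n'$. For a partition $\lambda$, we denote by $|\lambda|$ its size, by $\lambda_1$ its largest part and by $\len(\lambda)$ its number of parts.

\begin{lemma}\label{lem_tame}
\begin{enumerate}
\item Up to shift, the tame lifts of the words of $\Delta$ are in bijection with the families of partitions $(\lambda^j)_{j\in\Z/\chi\Z}$ such that
\begin{equation}\label{eq_fit}
\lambda^{j-1}_1+\len(\lambda^j)\leq\ell_j\quad\text{for all }j.
\end{equation}
The codegree is $\sum_jk_j|\lambda^j|$.
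\item A tame lift increases by at most $3$ from one term to the next. If it jumps from $j-1$ to $j+1$, then \eqref{eq_fit} is an equality for this $j$, and the codegree is at least $\ell_jm_j$. If it jumps from $j-1$ to $j+2$, the codegree is at least $\ell_jm_j+\ell_{j+1}m_{j+1}$.
\item A tame lift of codegree less than $\kappa$ is natural and has no jump by $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each term equal to $j$, count the terms $j+1$ which precede it. The non-zero counts are the parts of $\lambda^j$. Then $\lambda_1^{j-1}$ is the number of terms $j$ before the last $j-1$, and $\len(\lambda^j)$ is the number of terms $j$ after the first $j+1$. Tameness gives \eqref{eq_fit}.

Conversely, the partitions and tameness prescribe the relative position of any two terms. This is a total order unless there is a cycle of length three. Such a cycle must consist of a $j+1$ before a $j$ which is itself before a $j-1$, and \eqref{eq_fit} excludes this. Finally, the sequence is sorted by $|\lambda^j|$ exchanges of $j+1$ and $j$ per period, each lowering the codegree by $k_j$.

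(2) Consider a jump from $j-1$ to $j'>j$. The terms before it are at most $j$, and the terms after it are at least $j'-1$. As every value is taken, $j'\leq j+2$. If $j'=j+1$, every term $j$ precedes a $j-1$ or follows a $j+1$. If $j'=j+2$, then $\lambda_1^{j-1}=\ell_j$ and $\len(\lambda^{j+1})=\ell_{j+1}$.

(3) If for instance $m_j\leq m_{j+1}$, then $\ell_jm_j+\ell_{j+1}m_{j+1}\geq(\ell_j+1)m_j\geq\kappa$. So there is no jump by $3$. A jump over $j$ gives $\ell_jm_j<\kappa\leq\ell_jm_j+b_j$. Then $b_j>0$ and the angle is less than $\pi$.
\end{proof}

\begin{lemma}\label{lem_alltame}
A word of codegree less than $\min(\kappa,\mu)$ has a tame lift.
\end{lemma}

\begin{proof}
We use induction on the codegree, starting from $\partial\Delta$. By lemma \ref{lem_mu} the path is simple. If it is not $\partial\Delta$, it has a right turn. Exchanging these two steps gives a word of smaller codegree, which has a tame lift. At the exchanged pair this lift increases by $1$ or $2$. In the first case, exchanging back preserves tameness. In the second case the lift jumps over some $j$, and the initial codegree is at least $\ell_jm_j+b_j\geq\kappa$, a contradiction.
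\end{proof}

\begin{theo}\label{theo_sing}
For every polygon $\Delta$, every $s$ and every $i<\min(\kappa,\mu)$ one has $\co{G_\Delta(s)}_i=Q_i$. Moreover $\min(\kappa,\mu)\geq k(\ell-1)$, where $k=\min_jk_j$.
\end{theo}

\begin{proof}
A family of partitions violating \eqref{eq_fit} at $j$ has $\sum_nk_n|\lambda^n|\geq(\ell_j+1)m_j\geq\kappa$. By the two lemmas, $\Pi_\Delta$ and $\prod_jA_2(x^{k_j})$ thus coincide in degrees less than $\min(\kappa,\mu)$. We conclude with theorem \ref{theo_exact} and \eqref{eq_star}.

By convexity, $\ell_jk_{j-1}+\ell_{j+1}b_j\geq0$ and $\ell_jk_j+\ell_{j-1}b_j\geq0$. Hence $b_j\geq-\ell_jm_j/\ell$, which gives $\kappa\geq k(\ell-1)$. Similarly $N\geq\ell h$ and $h\geq k\ell$ give $\mu\geq k(\ell-1)$.
\end{proof}

\begin{ex}\label{ex_pentagon}
Consider the pentagon with edge vectors $(7,1)$, $(1,6)$, $(-5,4)$, $(-5,-4)$, $(2,-7)$. Its indices $k_j$ are $41,34,40,43,51$, and $\kappa=60$. Among its $24$ closed paths, those of codegree less than $60$ are the boundary, five paths of codegrees $k_j$, and the star $v_0v_2v_4v_1v_3$, of codegree $58$. The five loops of the star are pairwise incompatible. With a base point next to a vertex, all indices are $1/2$, three loops are positive with two dots, and two are negative with three dots. This gives $c_0=1+3\cdot4-2(4+6)=-7$. The coefficient of $x^{58}$ in $\prod_jA_2(x^{k_j})$ is $0$, so $\co{G_\Delta(0)}_{58}=Q_{58}-7$, although $58<\kappa$.
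\end{ex}

\subsection{Small loops and the case of $\CP^2$}

The first non-simple paths that we meet consist of a large simple path with a small one attached. For $m=2$, a \emph{small path} is a primitive segment travelled back and forth. For $m=3$, it is a lattice triangle of signed area $\sigma/2$, where $\sigma=\pm1$. We set accordingly
\[ \Lambda=2(r+s)\qquad\text{or}\qquad\Lambda=3(r+s)+\sigma\binom{r+1}2. \]
The following lemma is proved in section \ref{sec_lemmas}.

\begin{lemma}\label{lem_small}
Let $m\in\{2,3\}$, $y\geq3m$ and $i<\Area(\Delta)$. Assume that for every word of codegree $i$,
\begin{itemize}
\item no two sides cross transversally at interior points,
\item any two coinciding vertices cut the path into a small path with $m$ steps and a simple counterclockwise path.
\end{itemize}
Then the coefficient of $x^i$ in $\Pi_\Delta-\Gs$ is $\sum\Lambda(\omega')$. The sum is over the pairs formed by a small path $\omega'$ with $m$ steps and a simple counterclockwise path $\omega''$, which together have the steps of $\partial\Delta$ and have total area $\Area(\Delta)-i$.
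\end{lemma}

For $\Delta_d$ one has $\kappa=\mu=d-1$. The lemma describes a range twice as long.

\begin{prop}\label{prop_CP2}
Let $\Delta=\Delta_d$ with $d\geq4$. Modulo $x^{2d-4}$ one has
\[ \Gs=\Pi_\Delta-x^{d-1}A_2^3\left(3(r+s)(1+x)+\binom{r+1}2(1-x)\right). \]
Moreover $P_{d-1}(3d,3,s)-\co{G_\Delta(s)}_{d-1}=\binom{r+3}2+s+2$.
\end{prop}

\begin{proof}
Non-parallel steps have determinant $\pm1$, so sides never cross at interior points. Let a word of codegree $i<2d-4$ have two coinciding vertices. They cut it into words of $\Delta_e$ and $\Delta_{d-e}$, with $e\leq d-e$. By \eqref{eq_mixed} one has $e(d-e)\leq i$, so $e=1$. The word of $\Delta_{d-1}$ has codegree $i-d+1$ if $\sigma=1$, and $i-d$ if $\sigma=-1$. This is less than $d-2$. Its path is therefore simple and counterclockwise, and such paths are counted by $A_2^3$. Lemma \ref{lem_small} gives the first assertion.

We now count the words of codegree $d-1$. By lemma \ref{lem_tame}, a tame lift of codegree at most $d-1$ never jumps by more than $1$, so it is natural. Moreover \eqref{eq_fit} is automatic. The argument of lemma \ref{lem_alltame} then shows that the words with a right turn are those with a tame lift. They contribute the coefficient of $x^{d-1}$ in $A_2^3$.

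A word without right turn is not simple. It is thus obtained by inserting a counterclockwise small triangle in $\partial\Delta_{d-1}$. Up to rotation these words are the
\[ v_j^{\,n}\,v_{j+1}\,v_{j+2}\,v_j^{\,d-n}\,v_{j+1}^{\,d-1}\,v_{j+2}^{\,d-1},\qquad j\in\Z/3\Z,\quad 1\leq n\leq d-2, \]
the value $n=d-1$ giving the same word as $(j+1,1)$. They contribute $3d-6=r+2s-5$. The error is then $3(r+s)+\binom{r+1}2-(r+2s-5)=\binom{r+3}2+s+2$.
\end{proof}

\begin{rk}
Let $k$ be odd, and consider the triangle with edges of length $\ell\geq4$ and directions $(1,0)$, $(1,k)$, $(-2,-k)$. Its polynomial $G^\star$ is that of $\Delta_\ell$ evaluated at $x^k$. The bound $k(\ell-1)$ of theorem \ref{theo_sing} is thus sharp for it.
\end{rk}

\subsection{The non-singular case}

\begin{lemma}\label{lem_nonsing}
Let $\Delta$ be non-singular with $\chi\geq4$. Then \eqref{eq_kappa} holds, $\kappa\leq h$, $N>\kappa^2$ and $\mu>\kappa-1$. If $\kappa\geq3$, then $N>(\kappa+1)^2$.
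\end{lemma}

\begin{proof}
Here $\kappa$ is the minimum of the numbers $\kappa_j=\ell_j+\min(1,b_j)$. Suppose that $b_j<0$. Choose coordinates in which the edge $j$ goes from $(0,0)$ to $(\ell_j,0)$ and $v_{j-1}=(0,-1)$, so that $v_{j+1}=(b_j,1)$. An edge other than $j-1,j,j+1$ lies in the triangle with vertices $(0,1)$, $(\kappa_j,1)$, $(0,1+\kappa_j)$. Either it is shorter than $\kappa_j$, or it is the horizontal side of this triangle. In the second case $\Delta$ is a trapezoid of height $1$, and $\kappa=\ell=1$ as claimed. Apart from this case, an edge with $b_j<0$ has $\ell_j>\kappa_j\geq\ell+1$, and \eqref{eq_kappa} follows. Besides $h_{j-1}\geq\ell_j+\max(b_j,0)\geq\kappa$.

By the classification of non-singular toric surfaces \cite[section 2.5]{Ful}, $\Delta$ has two parallel edges. Let $L\leq L'$ be their lengths and $H\geq h$ their distance. Then $N\geq H(L+L')\geq2h$. If $\chi=4$, either $\Delta$ is a parallelogram and $L\geq\kappa$, or $L'\geq L+H$. In both cases $N\geq2\kappa^2$. If $\chi\geq5$, then $H\geq2\ell$ and $N>4\ell^2$. Since $\kappa\leq\ell+1$, the two bounds on $N$ follow. Finally $\kappa\leq h\leq N/2$ gives $\mu\geq\kappa-\kappa^2/N>\kappa-1$.
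\end{proof}

By \eqref{eq_kappa}, a non-singular polygon with $\kappa=1$ is congruent to $\Delta_2$ or has height $1$. Thus $g\geq1$ implies $\kappa\geq2$.

\begin{lemma}\label{lem_spikes}
Let $\Delta$ be non-singular with $\chi\geq4$ and $g\geq2$, and let $w$ have codegree $\kappa$. No two sides of its path cross transversally at interior points. Two coinciding vertices cut it into a small path $(v_j,-v_j)$ and the counterclockwise boundary of a polygon. In that case, the edge $j$ belongs to a pair of parallel edges at distance $\kappa$.
\end{lemma}

\begin{proof}
Suppose that two steps $a$ and $c$ cross, with $k=a\wedge c>0$, and write cyclically $w=aUcV$. The sum of $U$ is $-\alpha a-\beta c$ with $0<\alpha,\beta<1$. It is a lattice vector, so $k\geq2$. The words $acUV$ and $UacV$ have codegrees $\kappa-\alpha k$ and $\kappa-\beta k$, so they have tame lifts without jump by $3$. As $k\geq2$, we must have $a=v_{j-1}$ and $c=v_{j+1}$ for some $j$, and both codegrees are at least $\ell_j\geq\kappa-1$.

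Hence $\alpha k=\beta k=1$, and the sums of $U$ and $V$ are $-v_j$ and $(1-k)v_j$. Furthermore, in the lift of $acUV$ the partition $\lambda^{j-1}$ is a row, $\lambda^j$ is a column and the others are empty. So $UV=v_j^{\,n}\,W\,v_j^{\,\ell_j-n}$, where $W$ is the part of $\partial\Delta$ at height at least $1$ above the edge $j$. Since $h_j\geq2$, the path $W$ comes back to its initial height only at its end. The cut between $U$ and $V$ is thus not inside $W$. One of $U,V$ is then a power of $v_j$, which contradicts the value of its sum.

Suppose now that two vertices coincide, and use the notations of \eqref{eq_mixed}. The sets $\Delta'$ and $\Delta''$ have integer vertices, and $\mu>\kappa-1$. Hence $\Delta'\cdot\Delta''=\kappa$, and $\omega''$ has the same area as $\Delta''$.

If $\Delta'^2\geq1$, then $B\geq\kappa+1$ and \eqref{eq_mixed} gives $N\leq(\kappa+1)^2$. This forces $\kappa=2$, and so $\Delta'^2\Delta''^2\leq4$. Either $\Delta'^2=\Delta''^2=2$, or $\Delta'$ is a unimodular triangle and $\Delta''$ lies in a translate of $2\Delta'$. In both cases neither summand has an interior lattice point. Pick's formula then gives $g=\Delta'\cdot\Delta''-1=1$, which is excluded.

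So $\Delta'$ is a segment, of some length $n$ and direction $v_j$, and $\kappa=nh_j$. Therefore $n=1$ and $h_j=\kappa$. The set $\Delta''$ is not a segment, since otherwise $g=0$. Lemma \ref{lem_convex} shows that $\omega''=\partial\Delta''$.
\end{proof}

\begin{theo}\label{theo_nonsing}
Let $\Delta$ be a non-singular polygon which is not a unimodular triangle. Then $\kappa$ is given by \eqref{eq_kappa}. For every $s$, the difference $P_i(y,\chi,s)-\co{G_\Delta(s)}_i$ is zero for $i<\kappa$ and positive for $i=\kappa$. If $g\geq2$, its value for $i=\kappa$ is given by \eqref{eq_error}.
\end{theo}

\begin{proof}
A non-singular triangle is congruent to some $\Delta_d$. The value of $\kappa$ and the case $i<\kappa$ thus follow from lemma \ref{lem_nonsing} and theorem \ref{theo_sing}.

Since $y-2-2s\geq-1$ and $(1-x)A_2$ has non-negative coefficients, $P_i$ is at least the coefficient of $x^i$ in $A_2^2$. So $P_1,P_2>1$. If $g=0$ then $\co{G_\Delta(s)}_1=0$, and if $g=1$ then $\co{G_\Delta(s)}_2=1$ by symmetry. In these cases $\kappa=g+1$, and the difference is positive. Triangles with $g\geq2$ are covered by proposition \ref{prop_CP2}.

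From now on $\chi\geq4$ and $g\geq2$. By \eqref{eq_star}, we have to compute the coefficient of $x^\kappa$ in $A_2^\chi-\Gs$. Note that $\ell_j\leq\kappa$ implies $b_j\geq0$, and that $\ell_j<\kappa$ implies $\ell_j=\kappa-1$ and $b_j\geq1$.

\emph{The weights.} One has $\kappa<\Area(\Delta)$, because $N>\kappa^2\geq2\kappa$. If $e_0=0$, all the paths of codegree $\kappa$ are simple by lemma \ref{lem_spikes}. Otherwise $y\geq6$, since each of the two arcs of $\partial\Delta$ joining the parallel edges has at least two steps. Lemma \ref{lem_small} then applies with $m=2$, and its sum has $e_0$ terms. In both cases the coefficient of $x^\kappa$ in $\Pi_\Delta-\Gs$ is $2(r+s)e_0$.

\emph{Words with a right turn.} We argue as in lemma \ref{lem_alltame}. Such a word either has a tame lift, or comes from a tame lift of smaller codegree by exchanging two consecutive terms $j-1,j+1$. In the second case $\ell_j=\kappa-1$ and $b_j=1$. The tame lift is then given by a row and a column of total size $\ell_j$, which leaves $\kappa$ possibilities. We obtain $\kappa e_1$ distinct lifts which are not tame. Conversely, these lifts and the tame lifts of codegree $\kappa$ all give words with a right turn.

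All these lifts are natural. Indeed, they decrease only by $1$, or by $2$ over an edge with $b_j=1$. A jump by $2$ passes over an edge with $\ell_j\leq\kappa$, so $b_j\geq0$. A jump by $3$ passes over two edges shorter than $\kappa$, so $b_j,b_{j+1}\geq1$ and $v_{j-1}\wedge v_{j+2}=b_jb_{j+1}-1\geq0$.

A family of partitions of total size $\kappa$ violates \eqref{eq_fit} at $j$ exactly when $\ell_j=\kappa-1$, $\lambda^{j-1}$ is a row, $\lambda^j$ is a column and the others are empty. There are $\kappa+1$ such families for each such edge. As $\kappa\geq2$, no family does so for two edges. Hence the words with a right turn contribute to $\Pi_\Delta$ the coefficient of $x^\kappa$ in $A_2^\chi$, plus $\kappa e_1-(\kappa+1)(e_1+e_2)$.

\emph{Words without right turn.} Their paths are not simple. By lemma \ref{lem_spikes}, they come from one of the $e_0$ pairs of parallel edges, of direction $\pm v$. They are obtained by inserting $(v,-v)$ or $(-v,v)$ between two consecutive steps $c_-,c_+$ of $\partial\Delta''$. Let $e$ be the number of steps of $\partial\Delta''$ parallel to $v$.

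Inserting $(v,-v)$ creates no right turn if and only if $c_-$ and $c_+$ both lie in the arc of steps $c$ with $c\wedge v\geq0$. The arcs for $v$ and $-v$ have $y-2+e$ steps in total, so there are $y-4+e$ insertions. The half turns of the word locate the insertion, except that each of the $e$ words containing a factor $(c,-c,c)$ is obtained twice. These words thus contribute $(y-4)e_0$ to $\Pi_\Delta$.

Altogether, the coefficient of $x^\kappa$ in $A_2^\chi-\Gs$ is
\[ (\kappa+1)(e_1+e_2)-\kappa e_1-(y-4)e_0+2(r+s)e_0=e_1+(\kappa+1)e_2+(y+2-2s)e_0. \]
It is positive, because $e_0>0$ if $\kappa=\ell$, and $e_1+e_2>0$ if $\kappa=\ell+1$.
\end{proof}

\section{Two technical lemmas}\label{sec_lemmas}

Let $\phi,\psi$ be Laurent series and let $H$ be a power series. Since $\phi-[\phi]$ and $\psi-[\psi]$ are power series, one has
\begin{equation}\label{eq_rules}
[H[\psi]]=[H\psi],\qquad \big[H(\phi[\psi]+[\phi]\psi-[\phi][\psi])\big]=[H\phi\psi].
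\end{equation}
In particular $\Res(\phi[\psi]+[\phi]\psi)=\Res\phi\psi$. Note also that $u$ divides $z$, and that $zE^{\sigma/2}=\sigma(E^\sigma-1)$ for $\sigma=\pm1$.

\begin{proof}[Proof of lemma \ref{lem_moves}]
Each move takes place in a small disc. We group the sets $S$ according to the subset $S_0$ of loops whose double point is outside the disc. A loop with double point inside the disc can be added to $S_0$ if and only if its two strands belong to the same curve $\gamma_J$ defined by $S_0$. An index at a base point outside the disc is not affected by what happens inside.

(1) Passing a dot changes nothing. Let the base point pass a double point. This point defines a loop $J$ before the move and the complementary loop $J'$ after it, with $\eps=\eps_J=-\eps_{J'}$. If $J$ cannot be added to $S_0$, nothing changes. Otherwise, let $\phi$ and $\psi$ be the series of $J$ and $J'$. The term $\eps\Res(\psi[\phi])$ of $S_0\cup\{J\}$ is replaced by $-\eps\Res(\phi[\psi])$, so it decreases by $\eps\Res\phi\psi$. In the term of $S_0$, the index goes from $\iota_J+\iota_{J'}-\eps/2$ to $\iota_J+\iota_{J'}+\eps/2$. This term increases by $\eps\Res\phi\psi$.

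(2) We put the base point outside the disc. The series of a curl with at most one dot has no pole, so the sets $S$ containing this curl contribute $0$.

Consider a bigon whose two strands belong to the same curve defined by $S_0$. Its two loops have opposite signs. If the strands have the same direction, the loops are incompatible and have the same series, so their terms cancel. Otherwise they are nested, say $J'\subset J$. Let $\sigma$ be the orientation of the bigon and let $\phi$ be the series of $J'$. Then $\eps_J=\sigma=-\eps_{J'}$. When $J$ is added alone, its base point lies on a curl of orientation $\sigma$, and its index is $\iota_{J'}+\sigma$. The factors contributed by $\{J'\}$, $\{J\}$ and $\{J,J'\}$ add up to
\[ -\sigma[\phi]+\sigma[E^\sigma\phi]-\big[zE^{\sigma/2}[\phi]\big]=0. \]

Consider a triple point move. Nothing changes unless the three strands belong to the same curve defined by $S_0$, which we assume. Number them in the order of the parametrization, and let $J_{12},J_{23},J_{13}$ be the three loops. Travel around the small triangle through the double points $13,12,23$ in this order, and let $\sigma$ be the resulting orientation. Set $\eta_n=1$ if the strand $n$ follows this direction, and $\eta_n=-1$ otherwise. The move preserves $\sigma$ and changes the sign of each $\eta_n$. One has
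\[ \eps_{12}=-\sigma\eta_1\eta_2,\qquad\eps_{23}=-\sigma\eta_2\eta_3,\qquad\eps_{13}=\sigma\eta_1\eta_3. \]
The two loops involving the strand $n$ are compatible if and only if $\eta_n=1$. Let $\rho=\sigma$ if the $\eta_n$ are all equal, and $\rho=0$ otherwise.

Let $\phi$ and $\psi$ be the series of $J_{12}$ and $J_{23}$. The terms where we add to $S_0$ nothing, only $J_{12}$ or only $J_{23}$ do not change. The other terms share a common part, and we compare the factors by which it is multiplied.

If a curve leaves its base point with direction $d$ and returns with direction $d'$, then its argument seen from the base point varies by $2\pi\iota+\angle(d,d')$, where the angle is taken in $(-\pi,\pi)$. When the triangle shrinks, the variation for $J_{13}$ tends to the sum of those for $J_{12}$ and $J_{23}$, plus $\sigma\eta_2\pi$. The three cyclically successive angles between the strands add up to $2\pi\rho$. Hence $\iota_{13}=\iota_{12}+\iota_{23}+\rho+\sigma\eta_2/2$. The move therefore decreases the factor of $\{J_{13}\}$ by $\eta_1\eta_2\eta_3[E^\rho\phi\psi]$.

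The sets $\{J_{12},J_{13}\}$, $\{J_{23},J_{13}\}$ and $\{J_{12},J_{23}\}$ occur when $\eta_1$, $\eta_3$ and $\eta_2$ respectively equal $1$. Their factors are
\[ -\eta_2\eta_3\big[E^\rho\psi[\phi]\big],\qquad-\eta_1\eta_2\big[E^\rho\phi[\psi]\big],\qquad\eta_1\eta_3\big[E^\rho[\phi][\psi]\big]. \]
In the first two, $E^\rho$ appears because the base point of $J_{13}$ lies on a curl of orientation $\sigma$ when all the $\eta_n$ equal $1$. In that case the set of all three loops also occurs. Its factor is $[(E^\sigma-1)[\phi][\psi]]$, and we have included it in the third expression. By \eqref{eq_rules}, the move increases the sum of these factors by $\eta_1\eta_2\eta_3[E^\rho\phi\psi]$. The total is unchanged.

(3) Let $J$ be the loop of the double point. Only the sets $S$ containing $J$ are affected, and they correspond to pairs of sets for $\gamma_1$ and $\gamma_2$. When the dot is inside $J$, it is on the left of the other strand if and only if $\eps_J=1$. The assertion then follows from $[u^{-1}\psi]-u^{-1}[\psi]=u^{-1}\Res(u^{-1}\psi)$.
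\end{proof}

\begin{proof}[Proof of lemma \ref{lem_small}]
By \eqref{eq_labelled}, we have to sum $\Phi(\tilde\omega)-E_{y-1}$ over the cyclic orders $\omega$ of the numbered steps which have codegree $i$.

\emph{The double points.} Two small paths contained in $\omega$ share a step, since removing either of them leaves a simple path. So the small paths cover at most $3m-2$ consecutive steps, and some vertex belongs to none of them. We put the base point next to it. The small paths do not wind around this vertex, hence $\iota_{[0,1]}=1/2$ for every set $S$.

A double point of $\tilde\omega$ is of one of two kinds. It may lie near a pair of coinciding vertices of $\omega$, on two non-parallel sides. It may also come from two equal steps, $m$ positions apart, which travel along the same segment. The second kind occurs when one of these two steps is $a_y$, and the double point then stays away from the ends of the segment. There is no other case: two non-consecutive opposite steps cannot travel along the same segment, by our second assumption.

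All the loops have a length close to $m$ steps, and any two of them overlap. Hence a non-empty set $S$ is either a single loop of the second kind, or a nested chain attached to one pair of coinciding vertices. Grouping the sets by their largest loop $J$, and denoting by $n(J)$ the number of dots of $\tilde\omega|_J$, we get
\[ \Phi(\tilde\omega)-E_{y-1}=\sum_J\eps_J\Res\Big((E-1)u^{n(J)-y}\,[\Psi(\tilde\omega|_J)]\Big). \]
For $\sigma=\pm1$, let $K=\sigma(E^\sigma-1)=\sum_nK_nu^n$ and
\[ T_n=\Res\big((E-1)u^{n-y}[Ku^{-n}]\big)=\sum_{j=1}^{n-1}K_jE_{y-1-j}. \]
Note that $T_2$ does not depend on $\sigma$. A loop of the second kind contributes $\eps_JT_m$, where $\sigma$ is its orientation. Exchanging the numbers of the two equal steps changes $\eps_J$ into its opposite and preserves $T_m$. These contributions thus cancel.

\emph{One pair of coinciding vertices.} The path reads $\dots c_-(a_+\dots a_-)c_+\dots$, with the small path $\omega'$ between parentheses. In $\tilde\omega$ the two vertices differ by the sum $\theta'$ of the perturbed steps of $\omega'$. This vector is parallel to no step, and it only depends on the set of numbered steps of $\omega'$. Let $\xi(a,b)=\sgn(a\wedge b)$ if $\theta'$ lies in the cone generated by $a$ and $b$, and $\xi(a,b)=0$ otherwise. There are four possible double points. The next table gives their signs, the value $0$ meaning that the point does not exist.
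\[ \begin{array}{c|c|c|c}
\text{loop}&\text{sides}&\text{sign}&n(J)\\ \hline
J_0&a_+,\ a_-&\xi_0=\xi(a_-,a_+)&m-1\\
J_1&a_+,\ c_+&\xi_1=\xi(a_+,-c_+)&m\\
J_2&c_-,\ a_-&\xi_2=-\xi(a_-,-c_-)&m\\
J_3&c_-,\ c_+&\xi_3=-\xi(-c_-,-c_+)&m+1
\end{array} \]

Let $J$ be one of these loops and $\gamma=\tilde\omega|_J$. The vertex $M$ at the end of $a_+$ is an extreme point of $\gamma$, and it lies in all the loops of $\gamma$. Let $\sigma$ be the sign of the turn at $M$. For $m=3$ this is the orientation of $\omega'$.

If we omit all the brackets in the definition of $\Psi(\gamma)$, we obtain $K'u^{-n(J)}$, where $K'$ is a power series independent of the dots. To compute it, replace the dots by $n\geq1$ dots next to $M$. By \eqref{eq_rules} the brackets can then be omitted, and $\Phi=\Res K'u^{-n}$. If instead the base point is moved next to $M$, no loop contains a dot and the index is $\sigma/2$, so $\Phi=\Res Ku^{-n}$. Hence $K'=K$.

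We come back to the true dots. By \eqref{eq_rules}, the bracket of a child can be omitted in $[\Psi(\gamma)]$ whenever its parent keeps at most one dot. The only exception is $J=J_3$ with $S=\{J_0\}$, which requires $m=3$. There the parent has a factor $t_1u^{-1}+\cdots$, and the child has series $Ku^{-2}$. Keeping the bracket adds $-\xi_0t_1K_2u^{-1}$ to $[Ku^{-4}]$. The pair of vertices therefore contributes
\begin{equation}\label{eq_local}
\xi_0T_{m-1}+(\xi_1+\xi_2)T_m+\xi_3T_{m+1}-\xi_0\xi_3\,t_1K_2E_{y-4}.
\end{equation}

\emph{Summation.} A cyclic order with a pair of coinciding vertices is the same thing as two paths $\omega',\omega''$ with numbered steps, together with a vertex on each of them. We fix $\omega',\omega''$ and sum \eqref{eq_local} over the $m(y-m)$ pairs of vertices. Both $\sum\xi_1$ and $-\sum\xi_2$ equal the sum of $\xi(a,-c)$ over all steps $a$ of $\omega'$ and $c$ of $\omega''$, so the middle term disappears. The sum of $-\xi_3$ over the vertices of $\omega''$ is the rotation number of $\omega''$, which is $1$.

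If $m=2$, then $\xi_0=0$, and the two vertices of $\omega'$ give opposite values of $\sigma$. The total is $-\sum_{\sigma=\pm1}T_3$. If $m=3$, the sum of $\xi_0$ over the vertices of $\omega'$ is $\sigma$. The total is
\[ \sigma(y-3)T_2-3T_4+\sigma t_1K_2E_{y-4}. \]
The coefficients of $t_1^rt_2^s/(r!s!)$ in $T_2$, $T_3$, $T_4$ and $t_1K_2E_{y-4}$ are respectively
\[ r,\qquad r+s+\sigma\tbinom r2,\qquad r+s+\sigma\tbinom r2+\sigma rs+\tbinom r3,\qquad rs+3\sigma\tbinom r3. \]
Using $y-3=r+2s-2$, the total is $-\Lambda(\omega')$ in both cases. The paths $\omega'$ and $\omega''$ have no cyclic symmetry, so their steps can be numbered in $\prod_j\ell_j!$ ways. Dividing by this number in \eqref{eq_labelled} ends the proof.
\end{proof}

\begin{thebibliography}{KSU23}

\bibitem[BG16]{BG} F. Block and L. Göttsche. Refined curve counting with tropical geometry. \emph{Compositio Math.}, 152:115--151, 2016.

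\bibitem[BJP22]{BJP} E. Brugallé and A. Jaramillo Puentes. Polynomiality properties of tropical refined invariants. \emph{Combinatorial Theory}, 2, 2022.

\bibitem[BM24]{BM} T. Blomme and G. Mével. Asymptotic computations of tropical refined invariants in genus 0 and 1. arXiv:2403.17474.

\bibitem[BS19]{BS} L. Blechman and E. Shustin. Refined descendant invariants of toric surfaces. \emph{Discrete Comput. Geom.}, 62, 2019.

\bibitem[Ful93]{Ful} W. Fulton. \emph{Introduction to toric varieties}. Princeton University Press, 1993.

\bibitem[GM07]{GM} A. Gathmann and H. Markwig. The numbers of tropical plane curves through points in general position. \emph{J. reine angew. Math.}, 602:155--177, 2007.

\bibitem[Göt98]{Got} L. Göttsche. A conjectural generating function for numbers of curves on surfaces. \emph{Comm. Math. Phys.}, 196:523--533, 1998.

\bibitem[GS19]{GS} L. Göttsche and F. Schroeter. Refined broccoli invariants. \emph{J. Algebraic Geom.}, 28:1--41, 2019. Numbering as in arXiv:1606.09631.

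\bibitem[IM13]{IM} I. Itenberg and G. Mikhalkin. On Block--Göttsche multiplicities for planar tropical curves. \emph{Int. Math. Res. Not.}, 2013.

\bibitem[Kho14]{Kho} M. Khovanov. Heisenberg algebra and a graphical calculus. \emph{Fund. Math.}, 225:169--210, 2014.

\bibitem[KST11]{KST} M. Kool, V. Shende and R. Thomas. A short proof of the Göttsche conjecture. \emph{Geom. Topol.}, 15:397--406, 2011.

\bibitem[KSU23]{KSU} P. Kennedy-Hunt, Q. Shafi and A. Urundolil Kumaran. Tropical refined curve counting with descendants. arXiv:2307.09436.

\bibitem[LP18]{LP} S. Lanzat and M. Polyak. Pseudotropical curves. arXiv:1812.00248.

\bibitem[Mév23]{Mev} G. Mével. Universal polynomials for tropical refined invariants in genus 0. arXiv:2312.16871.

\bibitem[Mik17]{Mik} G. Mikhalkin. Quantum indices and refined enumeration of real plane curves. \emph{Acta Math.}, 219:135--180, 2017.

\bibitem[Tze12]{Tze} Y.-J. Tzeng. A proof of the Göttsche--Yau--Zaslow formula. \emph{J. Differential Geom.}, 90:439--472, 2012.

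\bibitem[Whi37]{Whi} H. Whitney. On regular closed curves in the plane. \emph{Compositio Math.}, 4:276--284, 1937.

\end{thebibliography}

\end{document}
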